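\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\BS}{\mathbf{BS}_{1,2}}
\newcommand{\BG}{\mathbf{G}_{1,2}}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}
\title{Generic conjugacy in Baumslag's group:\\ a short proof from the word problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Diekert, Myasnikov, and Wei{\ss} proved that the conjugacy problem of the
Baumslag group $\BG$ has a strongly generic solution in time $\Oh(n^4)$. We
give a short proof of their theorem. For a generic input, a commutator identity
yields $\Oh(n)$ words of length $\Oh(n)$, one of which is a conjugator if any
exists. Hence, it suffices to call an algorithm for the word problem, and no
further arithmetic with compressed integers is needed. The exceptional inputs
are counted with a geometric series. This replaces both the pairing with Dyck
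words and the theory of amenable graphs used in earlier proofs.
\end{abstract}

\section*{Introduction}
Two of Dehn's decision problems ask whether given words $x$ and $y$ are equal,
respectively conjugate, in a fixed group. They seem to be very far apart in the
one-relator group $\BG$ of Baumslag \cite{Bau}, which is an HNN extension of the
Baumslag-Solitar group $\BS$. Myasnikov, Ushakov, and Won \cite{MUW} solved its
word problem in polynomial time by storing huge integers in power circuits, and
Diekert, Laun, and Ushakov \cite{DLU} reached cubic time. Conjugacy is decidable
by a result of Beese \cite{Beese}, but no elementary time bound is known, and
shortest conjugators can have non-elementary length \cite{Gillis}.

Nevertheless, Diekert, Myasnikov, and Wei{\ss} \cite{DMW} showed that time
$\Oh(n^4)$ suffices for all but an exponentially small fraction of the
cyclically reduced inputs. The present paper gives a simpler proof of this
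result, stated below as Theorem~\ref{thm:main}. We call a word \emph{rigid} if,
after cyclic Britton reduction, two cyclically consecutive stable letters are
equal. The proof has two parts.
\begin{itemize}
\item If $x$ is rigid and $y$ is arbitrary, then conjugacy reduces to $\Oh(n)$
instances of the word problem, each of length $\Oh(n)$. As a by-product, we
obtain a conjugator of linear length (Theorem~\ref{thm:rigid}).
\item Cyclically reduced words which are not rigid are exponentially rare
(Lemma~\ref{lem:count}).
\end{itemize}
We import only the lemmas of Britton and Collins and the cubic time bound for
the word problem. All three are used in \cite{DMW} as well, the last one in a
stronger form which returns reduced words encoded by power circuits.

Let us compare this with earlier work. From \cite{Beese,DMW} we keep the idea
that the conjugator in Collins' Lemma is determined by one factor of each input.
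In \cite{DMW} it is computed with power circuits in three separate cases; here
it is given by one formula. For genericity, \cite{DMW} pairs random words with
Dyck words and estimates the probability of each nested cancellation. A second
proof in the arXiv version of that paper shows that the Britton length of a
random walk has positive drift. It then changes the generators and passes to
reduced words by theorems on amenability and cogrowth. The amenability approach
is developed further in \cite{DMW2}, and a parallel version of the algorithm
appears in \cite{MW}.

We use a drift argument, too, but for a different height function, which detects
rigidity. Moreover, we read a whole block $a^eb^f$ in each step, so all words
are reduced from the start. The passage from drift to exponential decay is the
usual exponential moment method; compare \cite{Sun}. Finally, describing
subgroups of $\BG$ by commutation, as we do in Lemma~\ref{lem:pinch}, is not
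new: Gray and Levine \cite{GL} use centralizers to define $\BS$ inside $\BG$ by
equations.

\subsection*{Notation and preliminaries}
\noindent{\bf Words.} We write $\ov w$ for the inverse of $w$ and let
$[u,v]=uv\ov u\,\ov v$. Words are taken over $\{a,\ov a,b,\ov b\}$, and $t$
abbreviates $ba\ov b$. A word $w$ is \emph{reduced} if no letter is followed by
its inverse, and \emph{cyclically reduced} if this holds for $ww$. There are at
least $8\cdot3^{n-2}$ cyclically reduced words of length $n\ge2$.

\smallskip\noindent{\bf Generic case complexity.} Time is measured on a random
access machine. A set of inputs is \emph{strongly generic} if, for some
$\varepsilon>0$ and all large $n$, it misses at most a fraction
$2^{-\varepsilon n}$ of the inputs of size $n$; see \cite{KMSS}. As in
\cite{DMW}, our algorithm is correct and terminates on every input. Only its time
bound is restricted to a strongly generic set.

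\smallskip\noindent{\bf Group theory.} We let
\[
H=\BS=\langle a,t\mid ta\ov t=a^2\rangle,\qquad
G=\BG=\langle H,b\mid ba\ov b=t\rangle .
\]
The associated subgroups of this HNN extension are $A=\langle a\rangle$ and
$T=\langle t\rangle$. Words also denote their values in $G$. Conjugacy in $G$ and
in $H$ is written $\sim_G$ and $\sim_H$.

\section{The Baumslag-Solitar group $\BS$}
We use the standard identification $H=\Z[1/2]\rtimes\Z$, where $a=(1,0)$,
$t=(0,1)$, and $(r,m)(s,q)=(r+2^ms,\,m+q)$. In particular, $A\cap T=\{1\}$. The
projection $\pi(r,m)=(0,m)$ is a homomorphism $H\to T$ which is trivial on $A$
and the identity on $T$. The point of the next lemma is that $\pi$ can be applied
to a word without knowing the coordinates of its value.

\begin{lemma}\label{lem:pi}
For all $\gamma\in H$ we have $\pi(\gamma)=[\gamma,t]\,\gamma$.
\end{lemma}
\begin{proof}
If $\gamma=(r,m)$, then $\gamma t\ov\gamma=(r-2r,1)$. Hence, $[\gamma,t]=(-r,0)$.
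\qed\end{proof}

The following well-known fact is needed only for non-generic inputs.

\begin{lemma}\label{lem:H}
Conjugacy in $H$ is decidable.
\end{lemma}
\begin{proof}
Conjugating $(r,m)$ by $(p,j)$ gives $(2^jr+(1-2^m)p,\,m)$. Thus,
$(r,m)\sim_H(s,q)$ if and only if $m=q$ and $s-2^jr\in(2^{|m|}-1)\,\Z[1/2]$ for
some $j\in\Z$. For $m=0$ this says $s=2^jr$. For $m\ne0$ it is enough to try
$0\le j<|m|$.
\qed\end{proof}

\section{Conjugacy in the Baumslag group $\BG$}
\noindent{\bf Britton reductions.} A \emph{factorization} is an expression
$\gamma_0\beta_1\gamma_1\cdots\beta_k\gamma_k$, where $\beta_i\in\{b,\ov b\}$ and
each $\gamma_i$ is a word whose value lies in $H$. Note that the words $\gamma_i$
may contain $b$ and $\ov b$. A \emph{pinch} is a product $b\gamma\ov b$ with
$\gamma\in A$ or $\ov b\gamma b$ with $\gamma\in T$; its value lies in $H$. A
factorization is \emph{Britton-reduced} if no $\beta_i\gamma_i\beta_{i+1}$ is a
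pinch. A factorization $\gamma_1\beta_1\cdots\gamma_k\beta_k$ is \emph{cyclically
Britton-reduced} if no $\beta_{i-1}\gamma_i\beta_i$ is a pinch, with indices
modulo $k$. Here are the three results we import.

\begin{proposition}[Britton's Lemma, {\cite[Sect.~IV.2]{LS}}]\label{prop:britton}
Let $g=\gamma_0\beta_1\cdots\beta_k\gamma_k$ be Britton-reduced with $k\ge1$.
Then $g\notin H$. Every Britton-reduced factorization of $g$ has the form
$\delta_0\beta_1\cdots\beta_k\delta_k$ with the same $\beta_1,\dots,\beta_k$.
Moreover, $\ov{\delta_0}\gamma_0\in A$ if $\beta_1=\ov b$, and
$\ov{\delta_0}\gamma_0\in T$ if $\beta_1=b$.
\end{proposition}

\begin{proposition}[Collins' Lemma, {\cite[Thm.~IV.2.5]{LS}}]\label{prop:collins}
Let $x=\gamma_1\beta_1\cdots\gamma_k\beta_k$ be cyclically Britton-reduced with
$k\ge1$ and $\beta_k=\ov b$. Then $x$ has no conjugate in $H$. If
$y=\delta_1\beta'_1\cdots\delta_\ell\beta'_\ell$ is cyclically Britton-reduced
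and $x\sim_Gy$, then $y'=zx\ov z$ for some $z\in T$ and some $y'$ obtained from
$y$ by permuting the factors $\delta_i\beta'_i$ cyclically.
\end{proposition}

\begin{proposition}[\cite{DLU}]\label{prop:wp}
The word problem of $G$ is decidable in time $\Oh(n^3)$.
\end{proposition}

One instance of the word problem suffices to recognize a pinch.

\begin{lemma}\label{lem:pinch}
Let $\gamma\in H$ and $u=b\gamma\ov b$. Then
\[
\gamma\in T\iff[\gamma,t]=1,\qquad\qquad \gamma\in A\iff[ua\ov u,a]=1.
\]
\end{lemma}
\begin{proof}
The first equivalence follows from Lemma~\ref{lem:pi}. If $\gamma\in A$, then
$u\in H$, so $ua\ov u$ and $a$ both lie in the abelian normal subgroup $\Z[1/2]$
of $H$. If $\gamma\notin A$, then
\[
[ua\ov u,a]=(b\gamma\ov b)\,a\,(b\ov\gamma\,\ov b)\,a\,
(b\gamma\ov b)\,\ov a\,(b\ov\gamma\,\ov b)\,\ov a
\]
is Britton-reduced, because $a\notin T$. So it is not trivial.
\qed\end{proof}

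\noindent{\bf Marks and cuts.} We can now perform cyclic Britton reduction
without rewriting anything. Write a word $x$ around a circle and mark all letters
$b$ and $\ov b$. As long as two consecutive marked letters, together with the arc
between them, form a pinch, erase these two marks but keep the letters. Do this
in some fixed order. At all times, the arcs between consecutive marks have values
in $H$, so Lemma~\ref{lem:pinch} applies to them. Each erasure creates at most
one new pair to be tested. Thus, the process needs $\Oh(|x|)$ instances of the
word problem, each of length $\Oh(|x|)$.

If marks remain, a \emph{cut} of $x$ is a cyclic permutation of $x$ which ends in
a marked letter. The marks turn it into a cyclically Britton-reduced
factorization $\gamma_1\beta_1\cdots\gamma_k\beta_k$. If no marks remain, the
\emph{cut} of $x$ is the cyclic permutation which begins with the last pinch
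found (or $x$ itself if there never were marks); its value lies in $H$. We call
$x$ \emph{rigid} if marks remain and $\beta_i=\beta_{i+1}$ for some $i$ modulo
$k$. This includes the case $k=1$.

\begin{theorem}\label{thm:rigid}
Let $x,y$ be words and $n=|xy|$. In time $\Oh(n^4)$ we can decide whether $x$ is
rigid and, if it is, whether $x\sim_Gy$. In the positive case we obtain a
conjugating word of length $\Oh(n)$.
\end{theorem}
\begin{proof}
Compute the marks of $x$ and $y$, and suppose that $x$ is rigid. After inverting
both marked circles if necessary, $x$ has a cut
$x'=\gamma_1\beta_1\cdots\gamma_k\beta_k$ with $\beta_k=\beta_1=\ov b$. By
Collins' Lemma, $x\sim_Gy$ if and only if $y$ has marks left and
\[
y'=zx'\ov z\qquad\text{for some cut $y'=\delta_1\beta'_1\cdots
\delta_\ell\beta'_\ell$ of $y$ and some $z\in T$.}
\]
Both sides of this equation are Britton-reduced, with first factors $\delta_1$
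and $z\gamma_1$. Since $\beta_1=\ov b$, the equation implies
$\ov{\delta_1}z\gamma_1\in A$. Applying $\pi$ and Lemma~\ref{lem:pi} yields
\begin{equation}\label{eq:z}
z=\pi(\delta_1\ov{\gamma_1})=[\delta_1\ov{\gamma_1},t]\;\delta_1\ov{\gamma_1}.
\end{equation}
As $\gamma_1$ and $\delta_1$ are arcs of the input words, the right-hand side is
a word of length at most $3n+6$. So for each of the at most $n$ cuts $y'$ we form
this word $z$ and test whether $y'=zx'\ov z$. Altogether, we solve $\Oh(n)$
instances of the word problem of length $\Oh(n)$, and Proposition~\ref{prop:wp}
gives the time bound. Undoing the two cyclic permutations adds at most $n$
letters to the conjugator.
\qed\end{proof}

For the remaining inputs we need termination, only. This is Beese's result. We
include a proof along the lines of \cite{DMW} in order to be self-contained.

\begin{proposition}[\cite{Beese}]\label{prop:dec}
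Conjugacy in $G$ is decidable.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:rigid} we may assume that neither $x$ nor $y$ is rigid. The
coordinates $(r,m)$ of a word with value in $H$ can be found by enumerating $H$.

\smallskip\noindent{\bf Case 1: one word, say $x$, has marks left.} Argue as in
Theorem~\ref{thm:rigid}, but with a cut where $\beta_k=\ov b$ and $\beta_1=b$.
Let $\gamma_1=(r,m)$, $\delta_1=(s,q)$, and $z=t^j$. Now Britton's Lemma gives
$\ov{\delta_1}z\gamma_1\in T$, that is, $s=2^jr$. We have $r\ne0$ because
$\ov b\gamma_1b$ is not a pinch. So again each cut of $y$ leaves at most one $z$
to be tested.

\smallskip\noindent{\bf Case 2: no marks are left.} Passing to the cuts, we may
assume $x,y\in H$. For $g=(r,m)$ let $\nu(g)=a^m$ if $g\sim_Ht^m$, and $\nu(g)=g$
otherwise. By Lemma~\ref{lem:H} it is enough to show
\[
x\sim_Gy\iff\nu(x)\sim_H\nu(y).
\]
The implication from right to left holds since $g\sim_G\nu(g)$. Conversely, let
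$y=zx\ov z$ with $z=\gamma_0\beta_1\cdots\beta_k\gamma_k$ Britton-reduced. If
$k\ge1$, then $\beta_k(\gamma_kx\ov{\gamma_k})\ov{\beta_k}$ is a pinch by
Britton's Lemma. By induction on $k$, we can therefore get from $x$ to $y$ by
conjugations in $H$ and exchanges $a^m\leftrightarrow t^m$. Neither move changes
the $H$-conjugacy class of $\nu(\cdot)$, because $\nu(a^m)=\nu(t^m)=a^m$.
\qed\end{proof}

\section{Generic case analysis}
We are ready to state the theorem of Diekert, Myasnikov, and Wei{\ss}.

\begin{theorem}[\cite{DMW}]\label{thm:main}
There are an algorithm deciding $x\sim_Gy$ for all words $x,y$ and a strongly
generic subset $R$ of the cyclically reduced words such that the running time is
$\Oh(|xy|^4)$ whenever $x\in R$ or $y\in R$. In particular, on cyclically reduced
inputs with $|xy|\in\Theta(n)$, conjugacy in $\BG$ is decidable strongly
generically in time $\Oh(n^4)$.
\end{theorem}

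We take for $R$ the rigid cyclically reduced words. In order to count the others,
choose for $g\in G$ a Britton-reduced factorization
$\gamma_0\beta_1\cdots\beta_k\gamma_k$, put $\beta_0=b$, and define the
\emph{height}
\[
h(g)=\bigl|\{\,i\mid 1\le i\le k,\ \beta_{i-1}=\beta_i\,\}\bigr|.
\]
It is well-defined by Britton's Lemma, and multiplication by elements of $H$ on
either side does not change it. Right multiplication by $\beta\in\{b,\ov b\}$
\emph{deletes} the last term of the sequence $\beta_1,\dots,\beta_k$ if $k\ge1$
and $\beta_k\gamma_k\beta$ is a pinch. Otherwise, it \emph{appends} $\beta$. A
deletion lowers $h$ by $0$ or $1$, and appending raises $h$ by $0$ or $1$. Once a
letter $\beta$ has been appended, all letters $\beta$ immediately following it are
appended, too.

\begin{lemma}\label{lem:four}
Let $g\in G$ and $e,f\ge1$. In a suitable order, the four numbers
$h(ga^{\pm e}b^{\pm f})-h(g)$ are at least $f$, $f$, $-1$, and $-f$.
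\end{lemma}
\begin{proof}
Consider $ga^{\pm e}\beta^f$. If $\beta=\beta_k$, then for either sign all $f$
letters are appended, and the height grows by $f$.

Let $\beta=\ov{\beta_k}$. There are at most $f$ deletions, so it remains to show
that for one of the two signs there is at most one. Otherwise, $ga^{e}\beta^2$
and $ga^{-e}\beta^2$ both lie in the coset
$\gamma_0\beta_1\cdots\beta_{k-2}\gamma_{k-2}H$, and hence
$\beta^{-2}a^{2e}\beta^2\in H$. But this element is
$\ov b\,\ov b\,a^{2e}\,b\,b$ or $b\,t^{2e}\,\ov b$. Both are Britton-reduced
since $A\cap T=\{1\}$, a contradiction.
\qed\end{proof}

The four bounds add up to $f-1$, so the height tends to grow. The next proof
turns this into an exponential estimate.

\begin{lemma}\label{lem:count}
There is some $s>1/3$ such that the number $N_n$ of cyclically reduced words of
length $n$ which are not rigid is in $\Oh(ns^{-n})$.
\end{lemma}
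\begin{proof}
Near $(s,\lambda)=(1/3,1)$ the series
\[
\Phi(s,\lambda)=\sum_{e,f\ge1}s^{e+f}\bigl(2\lambda^f+\lambda^{-1}+\lambda^{-f}\bigr)
\]
converges to a rational function. We have
\[
\Phi(1/3,1)=1,\qquad
\frac{\partial\Phi}{\partial\lambda}(1/3,1)=\sum_{e,f\ge1}3^{-e-f}(f-1)>0 .
\]
So we can fix first $\lambda$ slightly below $1$ and then $s$ slightly above
$1/3$ such that $\Phi=\Phi(s,\lambda)<1$.

A \emph{block} is a word $a^{\pm e}b^{\pm f}$ with $e,f\ge1$. Give each word $w$
the \emph{weight} $s^{|w|}\lambda^{h(w)}$. By Lemma~\ref{lem:four}, the extensions
of $w$ by one block have total weight at most $\Phi$ times the weight of $w$. The
empty word has weight $1$. Hence, all products of blocks together have weight at
most $1+\Phi+\Phi^2+\cdots=1/(1-\Phi)$.

Now let $x$ be cyclically reduced, of length $n\ge1$, and not rigid. Let $x'$ be a
cut of $x$. Its marked letters, if any, alternate, so $h(x')\le1$. Choose signs
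such that $w=a^{\pm1}x'b^{\pm1}$ is reduced. Then $w$ is a product of blocks with
$|w|=n+2$ and $h(w)\le2$. Since $w$ determines $x$ up to cyclic permutation, we
obtain
\[
N_n\,s^{n+2}\lambda^2\le \frac{n}{1-\Phi},
\]
as required.
\qed\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:main}.} Test whether $x$ or $y$ is rigid.
If so, Theorem~\ref{thm:rigid} decides conjugacy in time $\Oh(|xy|^4)$. If not,
use Proposition~\ref{prop:dec}. By Lemma~\ref{lem:count}, the set $R$ misses only
a fraction $\Oh(m(3s)^{-m})$ of the cyclically reduced words of length $m$, where
$3s>1$. So $R$ is strongly generic. Finally, if $|xy|\in\Theta(n)$, then the
longer word has length $\Omega(n)$. Thus, for every choice of the lengths $|x|$
and $|y|$, the fraction of pairs with $x\notin R$ and $y\notin R$ is
$2^{-\Omega(n)}$, uniformly in that choice.
\qed

\section*{Conclusion}
The strongly generic $\Oh(n^4)$ bound for conjugacy in $\BG$ follows from the
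cubic word problem by two observations: formula~\eqref{eq:z} for the conjugator
and the comparison of four signs in Lemma~\ref{lem:four}. Since the word problem
is used as a black box, any $\Oh(n^c)$ algorithm for it, with $c\ge1$, gives a
strongly generic $\Oh(n^{c+1})$ algorithm for conjugacy.

Our generic set is smaller than the one in \cite{DMW}, whose fast algorithm also
covers Case~1 of Proposition~\ref{prop:dec}. By Lemma~\ref{lem:count} the
difference is exponentially small; we have not tried to optimize the rate. The
other results of \cite{DMW}, on circuit complexity, division in power circuits,
and general HNN extensions, are not needed here and have not been reproved.

\begin{thebibliography}{99}
\bibitem{Bau} G.~Baumslag. A non-cyclic one-relator group all of whose finite
quotients are cyclic. \emph{J. Austral. Math. Soc.} 10:497--498, 1969.

\bibitem{Beese} J.~Beese. \emph{Das Konjugationsproblem in der
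Baumslag-Gersten-Gruppe}. Diploma thesis, Universit\"at Stuttgart, 2012.

\bibitem{DLU} V.~Diekert, J.~Laun, and A.~Ushakov. Efficient algorithms for
highly compressed data: the word problem in Higman's group is in P.
\emph{Internat. J. Algebra Comput.} 22(8), 2012. arXiv:1103.1232.

\bibitem{DMW} V.~Diekert, A.~G. Myasnikov, and A.~Wei{\ss}. Conjugacy in
Baumslag's group, generic case complexity, and division in power circuits.
\emph{Algorithmica} 76:961--988, 2016. arXiv:1309.5314.

\bibitem{DMW2} V.~Diekert, A.~G. Myasnikov, and A.~Wei{\ss}. Amenability of
Schreier graphs and strongly generic algorithms for the conjugacy problem.
\emph{J. Symbolic Comput.} 83:147--165, 2017. arXiv:1501.05579.

\bibitem{Gillis} C.~Gillis. Conjugator length in the Baumslag-Gersten group.
arXiv:2507.21505, 2025.

\bibitem{GL} R.~D. Gray and A.~Levine. The Diophantine problem in the
Baumslag-Gersten group. arXiv:2607.24189, 2026.

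\bibitem{KMSS} I.~Kapovich, A.~G. Myasnikov, P.~Schupp, and V.~Shpilrain.
Generic-case complexity, decision problems in group theory, and random walks.
\emph{J. Algebra} 264:665--694, 2003.

\bibitem{LS} R.~C. Lyndon and P.~E. Schupp. \emph{Combinatorial Group Theory}.
Classics in Mathematics. Springer, 2001.

\bibitem{MW} C.~Mattes and A.~Wei{\ss}. Improved parallel algorithms for Baumslag
groups. arXiv:2206.06181, 2022.

\bibitem{MUW} A.~G. Myasnikov, A.~Ushakov, and D.~W. Won. The word problem in the
Baumslag group with a non-elementary Dehn function is polynomial time decidable.
\emph{J. Algebra} 345:324--342, 2011.

\bibitem{Sun} M.~Sunderland. Linear progress with exponential decay in weakly
hyperbolic groups. arXiv:1710.05107, 2017.
\end{thebibliography}
\end{document}
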